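\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Multiply transitive groups of finite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a group of exponent $n$ acts $k$-transitively, then $n$ is divisible by $1,\dots,k$. We show that for free Burnside groups there is no other obstruction: if $n$ is a sufficiently large multiple of $128$, then $B(m,n)$ has a faithful $k$-transitive action if and only if $\lcm(1,\dots,k)$ divides $n$. Hence there are infinite $2$-generated $k$-transitive groups of finite exponent for every $k$. The same holds for periodic quotients of hyperbolic groups with trivial finite radical, and in each case there are $2^{\aleph_0}$ inequivalent actions.
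\end{abstract}

\maketitle

\section{Introduction}

An action of a group on a set with at least $k$ elements is \emph{$k$-transitive} if it is transitive on the $k$-tuples of distinct points, and \emph{sharply $k$-transitive} if it is regular on them. The \emph{transitivity degree} $\td(G)$ is the supremum of the integers $k$ for which $G$ has a faithful $k$-transitive action. A group has \emph{exponent $n$} if it satisfies the law $x^n=1$. The largest $m$-generated group of exponent $n$ is the \emph{free Burnside group} $B(m,n)$.

Multiple transitivity is rare in the presence of finiteness conditions. By the classification of finite simple groups, a finite $6$-transitive group is symmetric or alternating. By theorems of Jordan, Tits and Hall, the only other sharply $k$-transitive groups with $k\ge4$, finite or not, are $M_{11}$ and $M_{12}$ (see \cite{DM}). On the other hand, non-abelian free groups of finite rank have faithful actions which are $k$-transitive for all $k$ at once \cite{McD}. This was extended by Chaynikov \cite{Ch} to non-elementary hyperbolic groups, and by Hull and Osin \cite{HO} to countable acylindrically hyperbolic groups, provided they have no non-trivial finite normal subgroup.

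It is natural to ask on which side the groups of finite exponent fall. Write
\[
k(n)=\max\{k : \lcm(1,\dots,k)\text{ divides }n\}.
\]
Ol'shanskii observed that a group of exponent $n$ has transitivity degree at most $k(n)$, and Hull and Osin asked whether an infinite Burnside group can even be $2$-transitive \cite[Section 6]{HO}. The closest earlier results come from the theory of sharply $2$-transitive groups. Amelio, Andr\'e and Tent \cite{AAT} constructed non-split sharply $2$-transitive groups of large characteristic $p$ by alternating HNN-extensions with partial periodic quotients. Amelio \cite{Am} then obtained such groups of finite exponent. His groups are not finitely generated, and he records the question of Hull and Osin as open. Moreover, no construction of sharp actions on infinite sets can go beyond $k=3$.

We prove that Ol'shanskii's bound is attained by the free Burnside groups themselves (see Theorem~\ref{thm:general} for a stronger statement, which covers periodic quotients of hyperbolic groups and produces $2^{\aleph_0}$ actions).

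\begin{theorem}\label{thm:main}
Let $m\ge2$. For every sufficiently large integer $n$ which is odd or divisible by $128$, the group $B(m,n)$ has a faithful $k$-transitive action if and only if $\lcm(1,\dots,k)$ divides $n$. That is, $\td(B(m,n))=k(n)$.
\end{theorem}

\begin{corollary}\label{cor:main}
For every $k$ there is an infinite $2$-generated $k$-transitive permutation group of finite exponent. If $k$ is large, its exponent can be taken to be that of the symmetric group $S_k$, which is the least possible value.
\end{corollary}

The odd case of Theorem~\ref{thm:main} is trivial, since then $k(n)=1$. The content lies in the even exponents, where $B(m,n)$ was shown to be infinite by Ivanov \cite{Iv} and Lysenok \cite{Ly}. We use Coulon's description \cite{C18} of these groups as limits of geometric small cancellation quotients, in the style of Delzant and Gromov \cite{DG}. The number $128$ comes from there.

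The difficulty is that two kinds of identifications compete. To make an action more transitive one identifies points, and to impose the law $x^n=1$ one must identify $\omega$ with $h^n\omega$ for every point $\omega$ and every element $h$. If $h$ has a finite orbit whose length does not divide $n$, the second identification merges nearby points, and the whole set may collapse. We prevent this by a single geometric condition. Points are represented by quasi-convex subsets of a hyperbolic space, and \emph{at most $k$ of these subsets may follow any long segment}. The subsets which follow the axis of a relator $h^n$ are then permuted by $h$ in cycles of length at most $k$, so they are fixed by $h^n$. We show that the condition survives both kinds of identifications, with constants that are independent of $k$ and of the number of steps already performed. No information on finite subgroups is needed beyond what goes into Coulon's theorem.

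The plan of alternating extension steps with small cancellation quotients is taken from \cite{AAT}. Enlarging a quasi-convex point stabilizer by long elements is the method of \cite{Ch,HO}. Our condition is a uniform version of the height of a quasi-convex subgroup \cite{GMRS}, whose behaviour under a single Dehn filling was studied by Agol, Groves and Manning \cite{AGM}. What is new is the control through infinitely many quotients with one fixed exponent.

We do not determine $\td(B(m,n))$ for even $n$ not divisible by $128$. We also make no claim of sharpness. In particular, we do not settle the existence of non-split sharply $2$-transitive groups of small characteristic \cite{AAT}, or of non-split sharply $3$-transitive groups of characteristic different from $2$ \cite{Te}.

\subsection*{Structure of the paper}
In Section~\ref{sec:outline} we introduce two classes of actions and deduce the main results from two propositions and a lemma. Section~\ref{sec:hyp} contains the hyperbolic geometry that we need, and Section~\ref{sec:sc} states Coulon's construction. The propositions and the lemma are proved in Sections~\ref{sec:quotient} and~\ref{sec:extension}.

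\section{Preliminaries and outline of the proof}\label{sec:outline}

\begin{notation}
For a group $G$, we write $G^n$ for the subgroup generated by all $n$-th powers. In a $\delta$-hyperbolic length space, a \emph{segment} $[x,y]$ is a path from $x$ to $y$ of length at most $d(x,y)+\delta$. We write $|J|$ for the length of a segment $J$. A subset $Z$ is \emph{$c$-quasi-convex} if every segment with endpoints in $Z$ lies in the closed $c$-neighbourhood of $Z$.
\end{notation}

\begin{lemma}[Ol'shanskii, see {\cite[Section 6]{HO}}]\label{lem:upper}
A group of exponent $n$ has transitivity degree at most $k(n)$.
\end{lemma}

\begin{proof}
In a $k$-transitive group, the stabilizer of a set of $k$ points maps onto $S_k$, which has elements of orders $1,\dots,k$.
\end{proof}

From now on, $G$ is a non-elementary hyperbolic group with no non-trivial finite normal subgroup, $p$ is the integer attached to $G$ by Theorem~\ref{thm:coulon} below, $n$ is a large multiple of $p$, and $k=k(n)$. Theorem~\ref{thm:coulon} presents $G/G^n$ as the direct limit of a sequence
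\[
G=G_0\to G_1\to G_2\to\cdots,\qquad G_{j+1}=G_j/K_j .
\]
Each $G_j$ acts by isometries on a $\delta$-hyperbolic length space $X_j$, where $\delta\ge1$ is an absolute constant. There are equivariant $\eps$-Lipschitz maps $X_j\to X_{j+1}$, where $\eps\le C/\sqrt n$ and $C$ does not depend on $n$. The space $X_0$ is a rescaled Cayley graph of $G$. We write $o$ for its base vertex and for the image of this vertex in every $X_j$. Since $\lcm(1,\dots,k)\ge2^{k-1}$, we have
\begin{equation}\label{eq:keps}
k\eps\longrightarrow0\qquad\text{as }n\to\infty .
\end{equation}

\begin{definition}
The \emph{overlap} $\ov(Z_1,\dots,Z_s)$ of non-empty subsets of a metric space is the supremum of $d(x,y)-2r$ over all $r\ge0$ and all points $x,y$ such that $d(x,Z_i)\le r$ and $d(y,Z_i)\le r$ for every $i$.
\end{definition}

For subtrees of a tree with a common point, the overlap is the diameter of the intersection. Adding a subset to the list cannot increase the overlap.

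\begin{definition}\label{def:config}
A \emph{configuration} at level $j$ consists of
\begin{itemize}
\item a transitive $G_j$-set $\Omega$ with a base point $\omega_*$;
\item subsets $Z_\omega\subseteq X_j$ for $\omega\in\Omega$, with $Z_{g\omega}=gZ_\omega$ and $o\in Z_{\omega_*}$;
\item elements $t_1,t_2,t_3\in G_j$, together with segments $S_a=[o,t_ao]$.
\end{itemize}
A \emph{bridge} of \emph{type} $a$ is a pair $\beta=(g,a)\in G_j\times\{1,2,3\}$, and its \emph{support} is $S_\beta=gS_a$. The configuration is \emph{$c$-sparse} if the following hold.
\begin{enumerate}
\item[(S1)] Every $Z_\omega$ is $c$-quasi-convex.
\item[(S2)] If $\omega_0,\dots,\omega_k$ are pairwise distinct, then $\ov(Z_{\omega_0},\dots,Z_{\omega_k})\le c$.
\item[(S3)] For all $\omega\in\Omega$ and all bridges $\beta\ne\beta'$, we have $\ov(S_\beta,Z_\omega)\le c$ and $\ov(S_\beta,S_{\beta'})\le c$.
\end{enumerate}
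We write $\Omega(r)=\{\omega\in\Omega: d(o,Z_\omega)\le r\}$.
\end{definition}

The element $t_3$ will be used to send one $k$-tuple to another, and $t_1,t_2$ will be used to produce the three elements of the next level. The following definition involves absolute constants $D$, $L$ and $\Lambda$, which are specified in Remark~\ref{rem:constants}.

\begin{definition}[Classes $\T_j$ and $\T'_j$]
A configuration at level $j$ belongs to $\T_j$ if it is $D$-sparse and $L\le d(o,t_ao)\le2\Lambda$ for $a=1,2,3$. It belongs to $\T_j'$ if it is $(1/\eps)$-sparse and $\Lambda/\eps\le d(o,t_ao)\le2\Lambda/\eps$ for $a=1,2,3$.
\end{definition}

The next three statements hold for all $j$, as soon as $n$ is large enough in terms of $G$.

\begin{proposition}\label{prop:extension}
Consider a configuration in $\T_j$, with set $\Omega$ and elements $t_1,t_2,t_3$.
\begin{enumerate}
\item There is a configuration in $\T'_j$ with the same pointed set $\Omega$ and the same subsets $Z_\omega$.
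\item Let $(a_1,\dots,a_k)$ and $(b_1,\dots,b_k)$ be two $k$-tuples of distinct points of $\Omega(1)$. There is a configuration in $\T'_j$ whose set $\Omega'$ is a quotient of the pointed $G_j$-set $\Omega$, such that $\Omega(1)$ maps injectively into $\Omega'(1)$ and $t_3b_i=a_i$ in $\Omega'$ for every $i$.
\end{enumerate}
\end{proposition}

Passing to the next quotient restores the constants.

\begin{proposition}\label{prop:quotient}
Consider a configuration in $\T'_j$ with set $\Omega'$. There is a configuration in $\T_{j+1}$ with pointed set $\bar\Omega=\Omega'/K_j$ such that $\Omega'(1/\eps)$ maps injectively into $\bar\Omega(1)$.
\end{proposition}

\begin{lemma}\label{lem:start}
\begin{enumerate}
\item There is a configuration in $\T'_0$ with $\Omega=G$ and $Z_g=\{go\}$.
\item In a configuration in $\T_j$ we have $t_3\omega_*\ne\omega_*$. Moreover, every non-trivial $g\in G_j$ with $d(o,go)\le1$ moves the point $t_1\omega_*$.
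\end{enumerate}
\end{lemma}

We now prove the stronger version of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
Let $G$ be a non-elementary hyperbolic group with no non-trivial finite normal subgroup. There is an integer $p\geq 1$, equal to $128$ if $G$ is free, with the following property. For every sufficiently large multiple $n$ of $p$, the infinite group $G/G^n$ has $2^{\aleph_0}$ pairwise inequivalent faithful $k(n)$-transitive actions. In particular, $\td(G/G^n)=k(n)$.
\end{theorem}

\begin{proof}
We construct a configuration in $\T_j$, with set $\Omega_j$, for every $j\ge1$. The first one is given by Lemma~\ref{lem:start}(1) and Proposition~\ref{prop:quotient}. By \eqref{eq:keps}, the ball of radius $1/\eps$ in $X_0$ contains at least $k$ vertices, so $|\Omega_1(1)|\ge k$. We may also assume that $2\Lambda+1\le1/\eps$.

To pass from level $j$ to level $j+1$, we apply Proposition~\ref{prop:extension} and then Proposition~\ref{prop:quotient}. We call the step \emph{idle} if we use part (1) of Proposition~\ref{prop:extension}, and \emph{active} if we use part (2). Whatever choices we make, $G/G^n$ acts transitively on the direct limit $\Omega_\infty$ of the sets $\Omega_j$, and the following hold.
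\begin{enumerate}
\item[(a)] Each step maps $\Omega_j(1)$ injectively into $\Omega_{j+1}(1)$. Hence $\Omega_j(1)$ embeds into $\Omega_\infty$. If step $j$ is idle, then so does $\Omega_j(1/\eps)$.
\item[(b)] For every $g\in G$ and all large $j$ we have $d(o,go)\le1$ in $X_j$, and hence $g\omega_*\in\Omega_j(1)$.
\end{enumerate}

Enumerate the $2k$-tuples of elements of $G$. We choose the steps as follows.
\begin{itemize}
\item If $j\equiv0\pmod 3$, the step is idle.
\item If $j\equiv1\pmod 3$, consider the first tuple $(g_1,\dots,g_k,g'_1,\dots,g'_k)$ which has not been treated. If all its entries move $o\in X_j$ by at most $1$, declare it treated. If, in addition, $(g_i\omega_*)_i$ and $(g'_i\omega_*)_i$ are $k$-tuples of distinct points of $\Omega_j$, make the active step for these two tuples. In all other cases the step is idle.
\item If $j\equiv2\pmod 3$, we have a free choice. Either the step is idle, or it is active with $a_i=b_i$ for all $i$ and $a_1=\omega_*$.
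\end{itemize}

By (b), every tuple is eventually treated. Points which are distinct in $\Omega_\infty$ are distinct at every level, so the action on $\Omega_\infty$ is $k$-transitive.

Let $g\in G\setminus G^n$, and take $j\equiv0\pmod3$ so large that $d(o,go)\le1$ in $X_j$. The image of $g$ in $G_j$ is non-trivial. By Lemma~\ref{lem:start}(2), the points $t_1\omega_*$ and $gt_1\omega_*$ of $\Omega_j$ are distinct. They lie in $\Omega_j(2\Lambda+1)$, so by (a) they remain distinct in $\Omega_\infty$. Thus the action is faithful.

Finally, consider two sequences of free choices which first differ at step $j$, the two constructions being identical up to that level. After the active step, the element $t_3\in G_j$ fixes $\omega_*$ in $\Omega_\infty$. After the idle step it does not, by Lemma~\ref{lem:start}(2) and (a). So we obtain $2^{\aleph_0}$ different stabilizers of $\omega_*$. Since $G/G^n$ is countable, they fall into $2^{\aleph_0}$ conjugacy classes. The last assertion follows from Lemma~\ref{lem:upper}.
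\end{proof}

Theorem~\ref{thm:main} follows by taking $G$ free of rank $m$; for odd $n$ one uses Lemma~\ref{lem:upper} and the regular action. Corollary~\ref{cor:main} follows by taking $m=2$ and $n=\lcm(1,\dots,k)$ with $k$ large.

\section{Hyperbolic metric spaces}\label{sec:hyp}

In this section $X$ is a $\delta$-hyperbolic length space and $c\ge\delta$. Throughout the paper, $O(c)$ denotes a quantity bounded by an absolute multiple of $c$. We write $\langle x,y\rangle_z$ for the Gromov product. We freely use thinness of triangles and quadrangles, the basic properties of projections on quasi-convex subsets, the stability of quasi-geodesics, and the local-to-global principle for quasi-geodesics. For these facts in length spaces, see \cite[Section 2]{C14} or \cite[Section 2]{C18}.

\subsection{Overlaps}

\begin{lemma}\label{lem:overlap}
Let $Z_1,\dots,Z_s$ be $c$-quasi-convex subsets of $X$. The following hold, with constants independent of $s$.
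\begin{enumerate}
\item A segment contained in the $r$-neighbourhood of every $Z_i$ has length at most $\ov(Z_1,\dots,Z_s)+2r+\delta$.
\item If $\ov(Z_1,\dots,Z_s)>\ell$, where $\ell$ is at least a suitable absolute multiple of $\delta$, then some segment of length at least $\ell-O(\delta)$ lies in the $O(c)$-neighbourhood of every $Z_i$.
\item The projection of $Z_2$ on $Z_1$ has diameter at most $\max\{\ov(Z_1,Z_2),0\}+O(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition. For (2), choose $x,y,r$ as in the definition with $d(x,y)>2r+\ell$, and choose $z_i,z_i'\in Z_i$ within $r+\delta$ of $x,y$ respectively. By thinness of quadrangles, every point of $[x,y]$ at distance more than $r+O(\delta)$ from both ends is within $O(\delta)$ of $[z_i,z'_i]$, hence within $O(c)$ of $Z_i$. For (3), let $z,z'$ be projections of $x,x'\in Z_2$. Unless $d(z,z')=O(c)$, the segment $[x,x']$ passes within $O(c)$ of both $z$ and $z'$. In that case $z$ and $z'$ are within $O(c)$ of both subsets.
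\end{proof}

\subsection{Chains}

\begin{definition}
A \emph{$c$-chain} is a concatenation $P_0B_1P_1\cdots B_sP_s$ of segments such that all the overlaps $\ov(B_i,P_{i-1})$, $\ov(B_i,P_i)$ and $\ov(B_i,B_{i+1})$ are at most $c$. The segments $P_i$ may be single points.
\end{definition}

\begin{lemma}\label{lem:chain}
There is an absolute constant $C_1$ with the following property. Let $L\ge C_1c$, and consider a $c$-chain with $|B_i|\ge L$ for all $i$.
\begin{enumerate}
\item Every segment joining the ends of the chain can be subdivided as $P'_0B'_1P'_1\cdots B'_sP'_s$, with each piece at Hausdorff distance $O(c)$ from the corresponding piece of the chain. In particular, the ends are at distance at least $sL/2$.
\item Let $J$ be a segment with $|J|\le L/2$ in the $c$-neighbourhood of the chain. Up to orientation, $J$ is a concatenation $J^-J^0J^+$ of three possibly empty pieces which lie, for some $i$, in the $O(c)$-neighbourhoods of $B_i$, $P_i$ and $B_{i+1}$ respectively.
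\end{enumerate}
\end{lemma}

\begin{proof}
Write $B_i=[x_i,y_i]$ and let $m_i$ be its midpoint. Let $m_0$ and $m_{s+1}$ be the ends of the chain. Take $q\in P_i\cup B_{i+1}$. The terminal subsegment of $B_i$ of length $\langle x_i,q\rangle_{y_i}$ lies within $O(\delta)$ of $[y_i,q]$, hence within $O(\delta)$ of $P_i\cup B_{i+1}$. The points of $B_i$ within $O(\delta)$ of $P_i$ form a set of diameter $O(c)$, and so do those within $O(\delta)$ of $B_{i+1}$. Therefore $\langle x_i,q\rangle_{y_i}=O(c)$. By symmetry, $\langle y_i,q\rangle_{x_i}=O(c)$ for $q\in B_{i-1}\cup P_{i-1}$.

It follows that the length of the chain between $m_i$ and $m_{i+1}$ is $d(m_i,m_{i+1})+O(c)$. It also follows that $\langle y_i,m_{i+1}\rangle_{m_i}$ and $\langle x_i,m_{i-1}\rangle_{m_i}$ are at least $L/2-O(c)$. Since $\langle x_i,y_i\rangle_{m_i}\le\delta$, hyperbolicity gives $\langle m_{i-1},m_{i+1}\rangle_{m_i}\le3\delta$. The concatenation of the segments $[m_i,m_{i+1}]$ is thus an $(L/3)$-local $(1,O(\delta))$-quasi-geodesic. If $C_1$ is large, a segment joining its ends passes within $O(\delta)$ of $m_1,\dots,m_s$, in this order. This proves (1).

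By (1), a segment $J$ as in (2) is at Hausdorff distance $O(c)$ from a subsegment of $P'_0B'_1\cdots P'_s$ of length at most $L/2+O(c)$. This subsegment contains no $B'_i$ entirely, which proves (2).
\end{proof}

\section{Geometric small cancellation}\label{sec:sc}

\subsection{The cone-off construction}

Let $X$ be a $\delta_X$-hyperbolic length space, and let $h$ be a loxodromic isometry with translation length $[h]=\inf_xd(x,hx)$. The \emph{cylinder} $Y_h$ is an $h$-invariant $O(\delta_X)$-quasi-convex subset of $X$. It is at Hausdorff distance $O(\delta_X)$ from a $(2,O(\delta_X))$-quasi-geodesic joining the two fixed points of $h$ at infinity, and
\begin{equation}\label{eq:cylinder}
d(y,hy)\le[h]+O(\delta_X)\qquad\text{for all }y\in Y_h
\end{equation}
(see \cite[Section 2]{C14} or \cite[Section 3.3]{AAT}).

The \emph{cone-off} $\dot X$ of radius $\rho$ over a family of cylinders is a length space. It is obtained from $X$ by attaching, for each cylinder $Y$ in the family, the cone $Y\times[0,\rho]$, where $Y\times\{0\}$ is collapsed to an \emph{apex} and $(y,\rho)$ is identified with $y$. We write $\dot d$ for its metric and $V$ for the set of apices. The points $(y,r)$ with $r<\rho$ form the \emph{open cone} over $Y$. The \emph{radial projection} of $(y,r)$ is $y$, with an arbitrary choice at the apex, and a point of $X$ is its own radial projection. We need the following facts (see \cite[Section 5]{C14} or \cite[Section 4.2]{AAT}).
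\begin{enumerate}
\item[(C1)] The open cone with apex $v$ is the open ball of radius $\rho$ about $v$. Its point $(y,r)$ is at distance $r$ from $v$, and at distance $\rho-r$ from $y$ and from $X$. Distinct apices are at distance at least $2\rho$.
\item[(C2)] For $x,y\in X$ we have $\dot d(x,y)\le d_X(x,y)$. If $\dot d(x,y)<2\rho$, then $d_X(x,y)\le\pi\sinh(\dot d(x,y)/2)$.
\end{enumerate}

\subsection{Periodic quotients}

\begin{theorem}[Coulon \cite{C18}]\label{thm:coulon}
There is an absolute constant $\delta\ge1$ such that the following holds for every sufficiently large $\rho$. Let $G$ be a non-elementary hyperbolic group. There are an integer $p\geq 1$, equal to $128$ if $G$ is free, a constant $C$ and a rescaled Cayley graph $X_0$ of $G=G_0$ with the following property. For every sufficiently large multiple $n$ of $p$, there are $\eps\in(0,C/\sqrt n]$ and groups $G_j$ acting by isometries on $\delta$-hyperbolic length spaces $X_j$ such that:
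\begin{enumerate}
\item $G_{j+1}=G_j/K_j$, where $K_j=\langle h^n:h\in\mathcal P_j\rangle$ and $\mathcal P_j$ is a conjugation invariant set of loxodromic elements of translation length at most $C$ in $X_j$.
\item The cone-off $\dot X_j$ of radius $\rho$ of the rescaled space $\eps X_j$ over the cylinders $Y_h$, $h\in \mathcal P_j$, is $\delta$-hyperbolic, and $X_{j+1}=\dot X_j/K_j$ with the quotient metric.
\item For $h\in \mathcal P_j$, the stabilizer in $K_j$ of the apex of the cone over $Y_h$ is $\langle h^n\rangle$.
\item For $g\in K_j\setminus\{1\}$ and $x\in\dot X_j$, we have $\dot d(x,gx)\ge\min\{2\dot d(x,V),\rho/5\}$.
\item The direct limit of the groups $G_j$ is $G/G^n$, and it is infinite.
\end{enumerate}
\end{theorem}

\begin{remark}
This statement records the sequence constructed in \cite[Section 5]{C18}, together with the conclusions of the small cancellation theorem \cite[Section 4.1]{C18}, which is applied there at each step. We have made two choices in that construction. First, the small cancellation theorem holds, with the same $\delta$, for all radii above a threshold, so $\rho$ can be fixed in advance as large as we wish. Second, the rescaling factor is a constant times $n_1^{-1/2}$, where $n_1\le n$ is any sufficiently large auxiliary integer, and we take $n_1=n$. The same two parameters appear for odd exponents in \cite[Section 4.4]{AAT}.
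\end{remark}

\begin{remark}\label{rem:constants}
The constants are chosen in the following order. Section~\ref{sec:quotient} produces absolute constants $\alpha,\eta,D_0,B$ which do not depend on $\rho$. We take $\rho$ large compared with $\delta$, $\alpha$ and $\eta$, and we put $D=3D_0$. We take $L$ to be a large absolute multiple of $D$, as required in Section~\ref{sec:extension}, and we put $\Lambda=B(L+1)$. Finally, $n$ is large in terms of $G$ and of all these constants.
\end{remark}

\section{Proof of Proposition~\ref{prop:quotient}}\label{sec:quotient}

Fix $j$. We write $X=\eps X_j$, $\dot X=\dot X_j$, $\bar X=X_{j+1}$ and $K=K_j$, and we let $\zeta\colon\dot X\to\bar X$ be the projection. For large $n$, the hyperbolicity constant $\eps\delta$ of $X$ is at most $1$. By \eqref{eq:keps}, \eqref{eq:cylinder} and Theorem~\ref{thm:coulon}(1), we may also assume that
\begin{equation}\label{eq:small}
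d_X(y,h^iy)\le1\qquad\text{for }h\in \mathcal P_j,\ y\in Y_h,\ |i|\le k.
\end{equation}
Since $\delta$ is absolute, $O(\delta)=O(1)$. No constant implicit in this section depends on $\rho$, $k$, $n$ or $j$.

It is convenient to treat points and bridges together.

\begin{proposition}\label{prop:family}
There are absolute constants $D_0\ge\delta$ and $B\geq 1$ with the following property. Let $\Sigma$ be a $G_j$-set, and let $(Z_\sigma)_{\sigma\in\Sigma}$ be an equivariant family of non-empty $1$-quasi-convex subsets of $X$. Assume that any $k+1$ of them with distinct indices have overlap at most $1$. Then there is an equivariant family of subsets $\bar Z_{\bar\sigma}\subseteq\bar X$, indexed by $\Sigma/K$, such that:
\begin{enumerate}
\item $\bar Z_{\bar\sigma}$ contains $\zeta(Z_\sigma)$, depends only on the subset $Z_\sigma$, and is $D_0$-quasi-convex;
\item any $k+1$ of these subsets with distinct indices have overlap at most $D_0$;
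\item the projection $\Sigma\to\Sigma/K$ is injective on $\{\sigma:d_X(o,Z_\sigma)\le1\}$;
\item if $Z_\sigma$ is bounded and $\sigma$ has trivial stabilizer, then $d_X(x,y)\le B(d(\zeta x,\zeta y)+1)$ for all $x,y\in Z_\sigma$.
\end{enumerate}
\end{proposition}

We fix such a family and prove the proposition in a series of lemmas.

\subsection{Passing to the cone-off}

The first lemma is the only place where we use that $1,\dots,k$ divide $n$.

\begin{lemma}\label{lem:carry}
There is an absolute constant $A$ such that, if $h\in \mathcal P_j$ and $\ov(Y_h,Z_\sigma)>A$, then $h^n\sigma=\sigma$ and $Y_h$ lies in the $O(1)$-neighbourhood of $Z_\sigma$ in $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:overlap}(2), there are $y,y'\in Y_h$ within $O(1)$ of $Z_\sigma$ such that $d_X(y,y')\ge A-O(1)$. By \eqref{eq:small}, both points are within $O(1)$ of each of $Z_\sigma,hZ_\sigma,\dots,h^kZ_\sigma$. If $A$ is large, these subsets have overlap greater than $1$. So two of the indices $\sigma,h\sigma,\dots,h^k\sigma$ coincide, that is, $h^i\sigma=\sigma$ for some $1\le i\le k$. Since $i$ divides $n$, we get $h^n\sigma=\sigma$.

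The orbit of $y$ under $\langle h^i\rangle$ stays within $O(1)$ of $Z_\sigma$. It lies in $Y_h$, moves by steps of length at most $1$, and converges to both fixed points of $h$. Hence it passes within $O(1)$ of every point of $Y_h$.
\end{proof}

We say that $\sigma$ \emph{carries} $Y_h$ if $\ov(Y_h,Z_\sigma)>A$. If it does not, the projection of $Y_h$ on $Z_\sigma$ has diameter $O(1)$ by Lemma~\ref{lem:overlap}(3). Let $\dot Z_\sigma\subseteq\dot X$ be the union of $Z_\sigma$ and of the open cones over the cylinders carried by $\sigma$. This family is equivariant, so we may define
\[
\bar Z_{\bar\sigma}=\zeta(\dot Z_\sigma).
\]
Note that $\dot Z_\sigma$ meets the open cone over $Y_h$ only if $\sigma$ carries $Y_h$.

\begin{lemma}\label{lem:retract}
The subset $\dot Z_\sigma$ is $\alpha$-quasi-convex in $\dot X$ for an absolute constant $\alpha$. If $Z_\sigma$ is bounded, then $d_X(x,y)=O(\dot d(x,y)+1)$ for $x,y\in Z_\sigma$.
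\end{lemma}

\begin{proof}
Let $q\colon X\to Z_\sigma$ send each point to a nearest point, up to an error of $1$. Then $d_X(q(x),q(y))\le d_X(x,y)+O(1)$. Define $f\colon\dot X\to\dot Z_\sigma$ as follows. If $x$ lies in the open cone over a cylinder carried by $\sigma$, put $f(x)=x$. Otherwise put $f(x)=q(y)$, where $y$ is the radial projection of $x$. The map $f$ moves the points of $\dot Z_\sigma$ by at most $1$.

We claim that $\dot d(x,x')\le1$ implies $\dot d(f(x),f(x'))=O(1)$. If $x$ and $x'$ lie in the same open cone, this is clear, whether or not its cylinder is carried. Otherwise, every path from $x$ to $x'$ meets $X$, so both points are within $1$ of $X$. By (C1), their radial projections satisfy $\dot d(y,y')\le3$. By (C2), $d_X(y,y')=O(1)$, and so $d_X(q(y),q(y'))=O(1)$. Moreover, $f(x)$ is within $O(1)$ of $q(y)$: either the two points are equal, or $f(x)=x$ and $y$ lies in a carried cylinder, in which case Lemma~\ref{lem:carry} applies. The same holds for $x'$, and the claim follows.

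Applying $f$ along a segment, we see that any $x,y\in\dot Z_\sigma$ are joined by a sequence of points of $\dot Z_\sigma$ with at most $\dot d(x,y)+O(1)$ steps, each of length at most some absolute constant $b$. Among all sequences from $x$ to $y$ in $\dot Z_\sigma$ with steps of length at most $b$, take one with the fewest steps. The same bound on the number of steps then holds between any two of its terms. So this sequence is a quasi-geodesic with absolute constants, and the first assertion follows from the stability of quasi-geodesics.

If $Z_\sigma$ is bounded, then $\sigma$ carries no cylinder. The proof of the claim then gives $d_X(f(x),f(x'))=O(1)$, which implies the second assertion.
\end{proof}

\subsection{Passing to the quotient}

Let $K_\sigma$ be the stabilizer of $\sigma$ in $K$. The next proof is a relative form of the usual shortening argument for rotation families (compare \cite[Section 5]{DGO}).

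\begin{lemma}\label{lem:shorten}
The subset $\bar Z_{\bar\sigma}$ is $O(1)$-quasi-convex. For all $x,y\in\dot Z_\sigma$, there is $\kappa\in K_\sigma$ with $\dot d(x,\kappa y)\le2d(\zeta x,\zeta y)+O(1)$.
\end{lemma}

\begin{proof}
Choose $\kappa\in K_\sigma$ which minimizes $\dot d(x,\kappa y)$ up to an error of $\delta$, and let $J=[x,\kappa y]$. Let $x',y'$ be points of $J$, in this order, with $\dot d(x',y')\le\rho/100$. We claim that $d(\zeta x',\zeta y')\ge\dot d(x',y')-3\delta$.

If not, there is $g\in K\setminus\{1\}$ with $\dot d(x',gy')<\dot d(x',y')-3\delta$. This element moves $y'$ by less than $\rho/50$. By Theorem~\ref{thm:coulon}(4), the point $y'$ is within $\rho/100$ of the apex $v$ of the cone over some $Y_h$. Then $\dot d(v,gv)<2\rho$, so $gv=v$, and $g\in\langle h^n\rangle$ by Theorem~\ref{thm:coulon}(3). On the other hand, $y'$ is within $\alpha$ of $\dot Z_\sigma$, so $\dot Z_\sigma$ meets the open cone over $Y_h$. Thus $\sigma$ carries $Y_h$, and $g\in K_\sigma$ by Lemma~\ref{lem:carry}. But
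\[
\dot d(x,g\kappa y)\le\dot d(x,x')+\dot d(x',gy')+\dot d(y',\kappa y)<|J|-3\delta\le\dot d(x,\kappa y)-2\delta,
\]
which contradicts the choice of $\kappa$.

So $\zeta(J)$ is a $(\rho/100)$-local $(1,4\delta)$-quasi-geodesic. As $\rho$ is large compared with $\delta$, it is a global $(2,O(1))$-quasi-geodesic. This gives the inequality. Moreover, $\zeta(J)$ joins $\zeta x$ to $\zeta y$ in the $\alpha$-neighbourhood of $\bar Z_{\bar\sigma}$, which gives the quasi-convexity.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $x\in\dot X$ with $\dot d(x,V)\ge\rho/2$, and put $r=\rho/1000$. Let $g\in K$. If both $\dot Z_\sigma$ and $\dot Z_{g\sigma}$ contain a point within $r$ of $x$, then $g\sigma=\sigma$.
\end{lemma}

\begin{proof}
Choose $y,y'\in\dot Z_\sigma$ such that $y$ and $gy'$ are within $r$ of $x$. Then $d(\zeta y,\zeta y')\le2r$. By Lemma~\ref{lem:shorten}, there is $\kappa\in K_\sigma$ such that $z=\kappa y'$ is within $4r+O(1)$ of $y$. Thus $\dot d(z,V)\ge\rho/4$, and $g\kappa^{-1}$ moves $z$ by at most $6r+O(1)<\rho/5$. By Theorem~\ref{thm:coulon}(4), we get $g=\kappa$.
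\end{proof}

\begin{lemma}\label{lem:newoverlap}
If $\bar\sigma_0,\dots,\bar\sigma_k$ are pairwise distinct, then $\ov(\bar Z_{\bar\sigma_0},\dots,\bar Z_{\bar\sigma_k})\le O(1)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:overlap}(2) and~\ref{lem:shorten}, it suffices to bound the length of a segment $\bar J$ all of whose points are at distance less than $\eta$ from every $\bar Z_{\bar\sigma_i}$, where $\eta$ is an absolute constant. Choose points $\bar x_0,\dots,\bar x_N$ along $\bar J$, from one end to the other, with consecutive distances at most $1$. Lift them one after the other to points $x_0,\dots,x_N\in\dot X$ with consecutive distances at most $2$. For all $i$ and $s$, choose a preimage $\sigma_{i,s}\in\Sigma$ of $\bar\sigma_i$ such that $\dot Z_{\sigma_{i,s}}$ contains a point within $\eta$ of $x_s$.

Suppose that $\dot d(x_s,X)>\eta$ for some $s$. By (C1), the $k+1$ subsets $\dot Z_{\sigma_{i,s}}$ all meet the open cone containing $x_s$. So the distinct indices $\sigma_{0,s},\dots,\sigma_{k,s}$ carry a common cylinder. By Lemma~\ref{lem:carry}, the corresponding subsets of $X$ have infinite overlap, contrary to our assumption.

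Hence every $x_s$ is within $\eta$ of $X$. Since $\rho$ is large compared with $\eta$, Lemma~\ref{lem:separate} shows that $\sigma_{i,s}=\sigma_{i,s+1}$. So $\sigma_{i,s}=\sigma_i$ does not depend on $s$. Let $y_s$ be the radial projection of $x_s$. Take $z\in\dot Z_{\sigma_i}$ within $\eta$ of $x_s$, and let $z'$ be its radial projection. Then $\dot d(y_s,z')\le4\eta$ by (C1), and $d_X(z',Z_{\sigma_i})=O(1)$ by Lemma~\ref{lem:carry}. By (C2),
\[
d_X(y_s,Z_{\sigma_i})\le M:=\pi\sinh(2\eta)+O(1)
\]
for all $i$ and $s$. The assumption on overlaps in $X$ gives $d_X(y_0,y_N)\le2M+1$. Therefore $|\bar J|\le2M+1+2\eta+\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
Parts (1) and (2) are Lemmas~\ref{lem:shorten} and~\ref{lem:newoverlap}. Part (3) is Lemma~\ref{lem:separate} with $x=o$. Part (4) follows from Lemma~\ref{lem:retract} and from Lemma~\ref{lem:shorten}, in which necessarily $\kappa=1$.
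\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quotient}]
Let $\Sigma$ be the disjoint union of $\Omega'$ and of $k$ copies of the set of bridges. Assign to each copy of a bridge its support. After rescaling by $\eps$, all the subsets in this family are $1$-quasi-convex. Consider $k+1$ distinct elements of $\Sigma$. Either they all lie in $\Omega'$, or they include a copy of some bridge $\beta$ and an element which is not a copy of $\beta$. By (S2) or (S3), their overlap in $X$ is at most $1$. So Proposition~\ref{prop:family} applies.

Put $\bar\Omega=\Omega'/K$, with the subsets $\bar Z_{\bar\omega}$. Let $\bar t_a$ be the image of $t_a$ in $G_{j+1}$, and choose segments $[o,\bar t_ao]$ in $\bar X$. Conditions (S1) and (S2) hold with constant $D_0$. The set $\Sigma/K$ consists of $\bar\Omega$ and of $k$ copies of the new set of bridges. The $k$ copies of a new bridge are assigned the same subset of $\bar X$, and the support of the bridge lies in the $D_0$-neighbourhood of this subset. Apply Proposition~\ref{prop:family}(2) to these $k$ copies together with a point of $\bar\Omega$ or a copy of another bridge. We obtain (S3) with constant $3D_0=D$.

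We have $\Lambda\le d_X(o,t_ao)\le2\Lambda$. By Proposition~\ref{prop:family}(4), it follows that $L=\Lambda/B-1\le d(o,\bar t_ao)\le2\Lambda$. So the new configuration belongs to $\T_{j+1}$. Finally, $\Omega'(1/\eps)$ maps injectively into $\bar\Omega(1)$ by parts (1) and (3) of Proposition~\ref{prop:family}.
\end{proof}

\section{Proof of Proposition~\ref{prop:extension}}\label{sec:extension}

Fix a configuration in $\T_j$. All distances are now measured in $X_j$. The constants implicit in $O(D)$ do not depend on $L$, and $L$ is taken large compared with the finitely many quantities of this form which occur below.

\subsection{Identifying two tuples}\label{sub:identify}

Let $(a_i)$ and $(b_i)$ be as in Proposition~\ref{prop:extension}(2). Define a graph $\Gamma$ with vertex set $\Omega$ as follows. For each $g\in G_j$ and $1\le i\le k$, there is an edge from $ga_i$ to $gt_3b_i$, labelled by the bridge $(g,3)$. Thus every bridge of type $3$ labels exactly $k$ edges. The two ends of its support are within $1$ of $Z_{ga_i}$ and $Z_{gt_3b_i}$ respectively.

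The $2k$ endpoints of these $k$ edges are pairwise distinct. Indeed, the $a_i$ are distinct, and so are the $b_i$. An equality $ga_i=gt_3b_{i'}$ would give $\ov(gS_3,Z_{ga_i})\ge L-2$, contradicting (S3).

Let $\Omega'$ be the set of connected components of $\Gamma$. It is a quotient of the $G_j$-set $\Omega$ in which $t_3b_i=a_i$. For a component $\omega'$, let $Z'_{\omega'}$ be the union of the subsets $Z_\omega$ attached to its vertices and of the supports of the labels of its edges.

\begin{lemma}\label{lem:tree}
The set $\Omega(1)$ maps injectively into $\Omega'(1)$, and each $Z'_{\omega'}$ is $O(D)$-quasi-convex. Moreover, a segment $J$ with $|J|\le L/2$ in the $O(D)$-neighbourhood of $Z'_{\omega'}$ is a concatenation $J^-J^0J^+$ of possibly empty pieces such that
\begin{itemize}
\item $J^0$ lies within $O(D)$ of $Z_\omega$, for some vertex $\omega$ of $\omega'$;
\item each of $J^-$ and $J^+$ lies within $O(D)$ of the support of the label of some edge of $\omega'$.
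\end{itemize}
\end{lemma}

\begin{proof}
Consider a reduced path in $\Gamma$ with vertices $\omega_0,\dots,\omega_s$. Consecutive edges have distinct labels, by the observation above. Let $B_1,\dots,B_s$ be the supports of these labels, oriented along the path. Given $x\in Z_{\omega_0}$ and $y\in Z_{\omega_s}$, complete them by segments $P_i$ to a concatenation $P_0B_1\cdots B_sP_s$ from $x$ to $y$. By (S1), $P_i$ lies within $O(D)$ of $Z_{\omega_i}$. By (S3), the concatenation is therefore an $O(D)$-chain.

If $s\ge1$, Lemma~\ref{lem:chain}(1) gives $d(x,y)\ge L/2$. Hence $\Gamma$ is a forest, and distinct points of $\Omega(1)$ lie in distinct components. Since $\omega'$ is a tree, any two of its vertices or edges lie on a common reduced path. So any two points of $Z'_{\omega'}$ lie on one of the chains just described, and this chain lies within $O(D)$ of $Z'_{\omega'}$. The remaining assertions now follow from the two parts of Lemma~\ref{lem:chain}.
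\end{proof}

\begin{lemma}\label{lem:sparse}
The family $(Z'_{\omega'})$ satisfies \textup{(S2)} with constant $O(D)$. If $\beta$ is a bridge of type $1$ or $2$, then $\ov(S_\beta,Z'_{\omega'})\le O(D)$ for all $\omega'$.
\end{lemma}

\begin{proof}
Say that a segment \emph{follows} a subset if it lies in its $O(D)$-neighbourhood, with a fixed constant which is large enough for the applications of Lemmas~\ref{lem:overlap}(2) and~\ref{lem:tree} below. By (S2), (S3) and Lemma~\ref{lem:overlap}(1), there is $\ell=O(D)$ such that no segment of length $\ell$ follows the supports of two distinct bridges, or the support of a bridge and a subset $Z_\omega$, or $k+1$ subsets $Z_\omega$ with distinct indices. We may assume that $L\ge20\ell$.

If $\ov(S_\beta,Z'_{\omega'})>10\ell+O(\delta)$, there is a segment of length $10\ell$ within $O(D)$ of both subsets. Since $\beta$ is not of type $3$, each of the three pieces given by Lemma~\ref{lem:tree} has length less than $\ell$. This is absurd.

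Suppose now that a segment $J$ of length $10\ell$ lies within $O(D)$ of $Z'_{\omega'}$ for $k+1$ distinct components $\omega'$. Lemma~\ref{lem:tree} gives $k+1$ decompositions $J=J^-J^0J^+$, one for each component. We distinguish two cases.

\emph{Case 1: in some decomposition, $J^-$ or $J^+$ has length at least $3\ell$.} Call this piece $I$, and let $\beta$ be the bridge whose support it follows. In each of the $k+1$ decompositions, one of the three pieces shares a subsegment of length $\ell$ with $I$. By the choice of $\ell$, this piece must belong to an edge labelled by $\beta$. So $\beta$ labels edges in $k+1$ distinct components. But it labels only $k$ edges.

\emph{Case 2: all the pieces $J^\pm$ have length less than $3\ell$.} Then the middle subsegment of $J$ of length $4\ell$ lies in every $J^0$. So it follows $k+1$ subsets $Z_\omega$ with distinct indices, contradicting the choice of $\ell$.

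Thus there is no such segment $J$, and we conclude by Lemma~\ref{lem:overlap}(2).
\end{proof}

\subsection{New bridges}\label{sub:new}

For part (1) of Proposition~\ref{prop:extension}, put $\Omega'=\Omega$ and $Z'_\omega=Z_\omega$. In both parts, the family $(Z'_{\omega'})$ satisfies (S1) and (S2) with constant $O(D)\le1/\eps$, and (S3) holds with constant $O(D)$ for the bridges of types $1$ and $2$. We call these the \emph{old} bridges. It remains to choose three new elements.

For $a\in\{1,2,3\}$ and $N\ge1$, consider the positive word
\[
w_a(N)=\prod_{i=1}^{N}u^{3i+a}v
\]
in two letters $u,v$. Every subword of length $6N+8$ contains a subword $vu^ev$, and $e$ determines $a$ and the position of this subword. Hence:
\begin{enumerate}
\item[($*$)] if $N_1,N_2,N_3\le N$, then a word of length $6N+8$ has at most one occurrence in the three words $w_a(N_a)$ taken together.
\end{enumerate}

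\begin{proof}[Proof of Proposition~\ref{prop:extension}]
Evaluate the words at $u=t_1$ and $v=t_2$. An element $g\in G_j$ and a positive word $t_{e_1}\cdots t_{e_s}$ determine a sequence of old bridges $(g_{i-1},e_i)$, where $g_i=gt_{e_1}\cdots t_{e_i}$. Consecutive bridges in this sequence are distinct, so their supports form a $D$-chain in which every $P_i$ is a point. By Lemma~\ref{lem:chain}(1), the elements $g_0,\dots,g_s$ are pairwise distinct, and $d(g_0o,g_so)\ge sL/2$.

Let $N_a$ be the least integer with $d(o,w_a(N_a)o)\ge\Lambda/\eps$. Put $t'_a=w_a(N_a)$ and $N=\max_a N_a$. The word $w_a(N_a-1)$ has at least $(N_a-1)^2$ letters, and $\Lambda$ is absolute, so $N=O(\eps^{-1/2})$. The last factor of $w_a(N_a)$ moves $o$ by at most $2\Lambda(3N+4)$. Hence $d(o,t'_ao)\le2\Lambda/\eps$ for large $n$.

Choose segments $[o,t'_ao]$. We check (S3) for the resulting new bridges, with constant $1/\eps$. By Lemma~\ref{lem:chain}(1), the support of a new bridge $(g,a)$ is at Hausdorff distance $O(D)$ from the chain determined by $g$ and $w_a(N_a)$. Suppose that this support has overlap greater than $1/\eps$ with a subset $W$, which is either some $Z'_{\omega'}$ or the support of a new bridge $(g',a')$. Old bridges have length at most $2\Lambda+\delta$, and $N=O(\eps^{-1/2})$. So for large $n$, Lemma~\ref{lem:overlap}(2) shows that the supports of at least $6N+8$ consecutive old bridges of the chain lie within $O(D)$ of $W$.

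If $W=Z'_{\omega'}$, then an old bridge has overlap at least $L-O(D)$ with $Z'_{\omega'}$, which is impossible. So $W$ is the support of $(g',a')$. By Lemma~\ref{lem:chain}(2), each of our $6N+8$ old bridges has overlap at least $L/4-O(D)$ with some old bridge in the chain of $(g',a')$. By (S3), it is equal to that bridge. The elements $g'_i$ along the second chain are pairwise distinct, so these bridges are also consecutive in the second chain. Thus the same word of length $6N+8$ is read in both chains, starting from the same element of $G_j$. By ($*$), we get $a=a'$, and the two occurrences are at the same position. Hence $g=g'$.

This proves (S3), so the new configuration belongs to $\T'_j$. The other assertions of part (2) were proved in Subsection~\ref{sub:identify}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:start}}

\begin{proof}[Proof of part (1)]
The group $G$ contains a malnormal quasi-convex subgroup $F$ which is free on two generators $u,v$. If $G$ is free, take a free factor. In general, take a hyperbolically embedded free subgroup of rank $2$. It exists by \cite[Theorem 2.24]{DGO}, since $G$ has no non-trivial finite normal subgroup. The orbit map from the Cayley tree of $F$ to $X_0$ is a quasi-isometric embedding. By malnormality and quasi-convexity, the overlaps $\ov(gFo,g'Fo)$ with $gF\ne g'F$ are bounded above. In this proof the constants depend on $G$, but not on $n$.

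Put $\Omega=G$ and $Z_g=\{go\}$. All the conditions involving these singletons are clear. Define $N_a$ and $N$ as in Subsection~\ref{sub:new}, and put $t_a=w_a(N_a)\in F$. As before, $N$ is at most a constant times $\eps^{-1/2}$, and $\Lambda/\eps\le d(o,t_ao)\le2\Lambda/\eps$ for large $n$.

Suppose that the supports of $(g,a)$ and $(g',a')$ have overlap greater than $1/\eps$. They lie at bounded distance from $gFo$ and $g'Fo$, so $gF=g'F$ for large $n$. We may assume that $g,g'\in F$. In the Cayley tree of $F$, consider the paths which start at $g$ and $g'$ and are labelled by $w_a(N_a)$ and $w_{a'}(N_{a'})$. They stay at bounded distance along a length proportional to $1/\eps$. So they share a subpath of length at least $6N+8$. Both words are positive, so both paths traverse it in the same direction. By ($*$), we get $(g,a)=(g',a')$.
\end{proof}

\begin{proof}[Proof of part (2)]
If $t_3\omega_*=\omega_*$, then $Z_{\omega_*}$ contains both ends of $S_3$, contradicting (S3).

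Let $g\ne1$ with $d(o,go)\le1$. The bridges $(1,1)$ and $(g,1)$ are distinct. So the reverse of $S_1$, followed by $[o,go]$ and by $gS_1$, is an $O(D)$-chain from $t_1o$ to $gt_1o$. By Lemma~\ref{lem:chain}(1), $S_1$ lies within $O(D)$ of $[t_1o,gt_1o]$. If $g$ fixed $\omega=t_1\omega_*$, both ends of this segment would lie in $Z_\omega$. By (S1) we would get $\ov(S_1,Z_\omega)\ge L-O(D)$, again contradicting (S3).
\end{proof}

This completes the proof of Theorem~\ref{thm:general}, and hence of Theorem~\ref{thm:main}.

\end{document}
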